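\documentclass[12pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\df}[1]{\textit{#1}}

\begin{document}

\title{Strategy-Proof Improvements Must Reach the Top}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random serial dictatorship is inefficient ex ante. When there are as many objects as agents, it is a long-standing open question whether some strategy-proof mechanism dominates it. We do not settle the question, but we exclude two broad kinds of improvement in markets of every size, without any invariance or symmetry axiom. Our main result says that a strategy-proof mechanism that dominates an ex-post efficient, strategy-proof mechanism must sometimes change an agent's probability of receiving her first, second or third choice. A second result, which needs no efficiency assumption, says that it must sometimes reallocate an object that somebody ranks first.
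\end{abstract}

\section{Introduction}\label{sec:intro}

Take an office that must assign $n$ houses to $n$ applicants, with no use of money. The usual procedure is random serial dictatorship (RSD): the applicants are ordered at random, and each picks her favorite among the houses that are left. Nobody gains by misreporting her ranking, and the realized assignment is always Pareto efficient. The lotteries, however, need not be efficient. At many preference profiles the applicants could exchange probability shares to everybody's benefit. The office would like to know whether it can carry out some of these exchanges and still keep truthful reporting a dominant strategy.

Our main result says that it cannot do so while leaving the top of the rankings alone. If a strategy-proof mechanism is at least as good as RSD for every agent at every profile, and gives every agent the same chances as RSD of her first, second and third choices, then it has the same assignment probabilities as RSD. This is true for every $n$, and for every ex-post efficient, strategy-proof mechanism in place of RSD. The hypothesis fixes three of an agent's $n$ probabilities, and the conclusion fixes all of them.

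A companion result concerns objects instead of ranks. Two strategy-proof mechanisms, one at least as good as the other, must coincide if they agree on the allocation of those objects that somebody ranks first. Here efficiency plays no role.

Neither result holds profile by profile. RSD leaves gains from trade among low-ranked objects that nobody ranks first (Example~\ref{ex:low}). It is incentives that prevent these gains from being realized on their own.

The proofs use prices. An improvement is a circulation of probability shares in which each agent gives up worse objects for better ones. Since the shares only circulate, no price vector can make every one of these trades a move to a more expensive object. By strategy-proofness, an agent who gains at one profile continues to gain after many changes in her report. We use such changes to reach a profile at which somebody still gains, and yet a price vector of the forbidden kind exists.

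We fall short of showing that RSD is undominated. An improvement that changes top-three probabilities, and also reallocates first-choice objects, is not excluded by our results. Section~\ref{sec:remarks} explains where the argument stops.

\paragraph{Related Literature.}
The question of whether RSD can be improved upon goes back to \citet{zhou}, who worked with cardinal utilities. We study its ordinal version. \citet{bm} showed that the lotteries of RSD can be stochastically dominated. \citet{erdil} found a strategy-proof mechanism that dominates RSD when agents may prefer to remain unassigned. When all objects are acceptable but the numbers of agents and objects differ, \citet{bzh} and \citet{cp} construct dominating mechanisms, outside of some small cases. Their work leaves open the balanced market with six or more agents.

For balanced markets, the closest result is due to \citet{be}. They prove that no ex-post efficient, strategy-proof and \df{boundedly invariant} mechanism is dominated by another strategy-proof and boundedly invariant mechanism. Bounded invariance requires that the way an agent ranks the objects below $x$ has no effect on anybody's probability of $x$. Without this axiom, \citet{cp} give a computer-assisted proof that RSD is undominated when $n=5$, and show for every $n$ that an improvement cannot be confined to a fixed pair of agents. Our theorems hold for every $n$, allow any number of agents to gain, and impose bounded invariance on neither mechanism. They restrict where the gains occur, and so they complement the theorem of Basteck and Ehlers without containing it.

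Two ingredients of our proofs are standard. One is that a strategy-proof mechanism gives a top set a probability that does not depend on the order inside or outside the set; see \citet{gibbard}, or Lemma~2 in \citet{cp}. The other is the description of improvements at a single profile by trading cycles \citep{bm}, together with the dual use of supporting hyperplanes \citep{mclennan}. We prove the forms that we need.

\section{The model}\label{sec:model}

\paragraph{Agents, objects and rankings.}
There is a set $N$ of $n\geq 4$ agents and a set $O$ of $n$ objects. A \df{ranking} is a strict linear order on $O$, which we think of as a list from best to worst. A \df{top set} of a ranking is a nonempty initial segment of the list. A \df{profile} $R=(R_i)_{i\in N}$ specifies a ranking for each agent. An object is a \df{first-choice object} at $R$ if some agent ranks it first.

\paragraph{Mechanisms.}
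A \df{mechanism} $f$ assigns a bistochastic matrix $f(R)=(f_{ix}(R))_{i\in N,x\in O}$ to each profile. Row $f_i(R)$ is the lottery of agent $i$, and we write $f_i(R)(S)=\sum_{x\in S}f_{ix}(R)$. The mechanism is \df{strategy-proof} if
\[
f_i(R)(S)\geq f_i(R_i',R_{-i})(S)
\]
for all $R$, $i$ and $R_i'$, and every top set $S$ of $R_i$. It is \df{ex-post efficient} if each $f(R)$ is a convex combination of permutation matrices of assignments that are Pareto efficient at $R$. RSD has both properties \citep{as,bm}.

\paragraph{Domination.}
A mechanism $g$ \df{weakly dominates} $f$ if $g_i(R)(S)\geq f_i(R)(S)$ for all $R$ and $i$, and every top set $S$ of $R_i$. It \df{dominates} $f$ if, in addition, $g\neq f$. We call $f$ \df{undominated} if no strategy-proof mechanism dominates it.

\section{Results}\label{sec:results}

We begin with an example of the inefficiency that our theorems address. The theorems are proved in Section~\ref{sec:proofs}.

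\begin{example}\label{ex:low}
Let $n=5$. Agents $1$, $2$ and $5$ have the ranking $(e,a,b,c,d)$, and agents $3$ and $4$ have the ranking $(e,b,a,d,c)$. When the agents choose in the order $(3,4,2,5,1)$, agent $1$ receives $d$. When they choose in the order $(5,1,2,4,3)$, agent $3$ receives $c$. So, starting from RSD, agent $1$ can give a small share of $d$ to agent $3$ in return for an equal share of $c$, and both gain. The exchange involves no first-choice object, and it changes nobody's probability of a first, second or third choice.
\end{example}

\subsection{First-choice objects}

Our first result applies to any strategy-proof mechanism, however inefficient it may be.

\begin{theorem}\label{thm:objects}
Let $f$ and $g$ be strategy-proof, and let $g$ weakly dominate $f$. Suppose that $g_{ix}(R)=f_{ix}(R)$ for every profile $R$, every agent $i$, and every first-choice object $x$ at $R$. Then $g=f$.
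\end{theorem}

One might hope to protect incentives by allocating the first-choice objects as RSD does, and allowing trade only in the remaining ones. Theorem~\ref{thm:objects} says that a strategy-proof scheme of this kind that harms nobody never trades.

\subsection{Top-three probabilities}

Our main result allows every object to be reallocated, and constrains only the three highest ranks of each agent.

\begin{theorem}\label{thm:ranks}
Let $f$ be strategy-proof and ex-post efficient, and let $g$ be a strategy-proof mechanism that weakly dominates $f$. Suppose that $g_{ix}(R)=f_{ix}(R)$ for every profile $R$, every agent $i$, and each of the three best objects $x$ of $R_i$. Then $g=f$.
\end{theorem}

The theorem has a consequence for a designer who counts only the top three ranks. Fix a probability distribution over profiles with full support, and scores $v_1>v_2>v_3>v_4=0$. An agent scores $v_k$ if she receives her $k$th choice with $k\leq 3$, and zero otherwise. Let $W(f)$ be the expected total score under $f$.

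\begin{corollary}\label{cor:score}
A strategy-proof, ex-post efficient mechanism $f$ is undominated if and only if it maximizes $W$ among the strategy-proof mechanisms that weakly dominate it.
\end{corollary}

Necessity is immediate. For sufficiency, note that an agent's expected score is $\sum_{k=1}^3(v_k-v_{k+1})$ times her probability of receiving one of her $k$ best objects. Weak domination lowers none of these probabilities. So if $W$ does not rise, they are all unchanged, and Theorem~\ref{thm:ranks} applies.

In particular, an ex-post efficient mechanism that maximizes $W$ among all strategy-proof mechanisms is undominated, even though $W$ makes no distinction between a fourth choice and a last choice.

\section{Inefficient mechanisms}\label{sec:inefficient}

Ex-post efficiency cannot be dropped from Theorem~\ref{thm:ranks}.

\begin{example}\label{ex:ineff}
Let $n\geq5$ and $O=N$. Write $b_i(x)$ for the number of objects that $R_i$ ranks below $x$, and $\bar b(x)$ for the average of $b_i(x)$ over the agents. With $\delta=1/(2n^2)$, define
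\[
f_{ix}(R)=\frac1n+\delta\bigl(b_i(x)-\bar b(x)\bigr).
\]
Fix $R_{-i}$ and a nonempty set $S$. Agent $i$'s probability of $S$ is highest when $S$ is a top set of her report, and it is lower by at least $\delta(1-1/n)$ otherwise. So $f$ is strategy-proof.

Define $g$ by the following trade. Suppose that every agent $i$ ranks object $i$ last, and let each agent point to her second-to-last object. If the resulting map from $N$ to $N$ has exactly one cycle, each agent on the cycle gives up $\delta/2$ of her last object and receives $\delta/2$ of the object she points to. At all other profiles, $g=f$.

Agent $i$ trades exactly when everybody ranks her own object last and the pointers of all the other agents lead to $i$. Her own pointer is irrelevant to this condition. Thus, given $R_{-i}$, the trade adds the same nonnegative amount to her probability of $S$ under all reports that have $S$ as a top set. Under any other report it adds at most $\delta/2<\delta(1-1/n)$. So $g$ is strategy-proof. It dominates $f$, and it changes only the probabilities of the last two choices.
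\end{example}

\section{Remarks}\label{sec:remarks}

Both proofs build the price order one object at a time, starting with the most expensive. At each step we have as many agents as possible place the next object in its position in that order, subject to somebody still gaining from the improvement. An agent who cannot do so may be trading against the prices, and she has to be dealt with separately.

Under the hypothesis of Theorem~\ref{thm:objects}, such an agent stops trading as soon as somebody ranks the object in question first. This uses up one agent's first position. The first position of the agent who was stopped is, however, available for the object from the previous step, so we never run out. The argument uses only that $f$ and $g$ assign the same total amount of each object. It therefore applies as well when objects have several copies and total supply equals the number of agents.

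For Theorem~\ref{thm:ranks} we leave the first three positions of the rankings free. An agent who still cannot follow the price order must then have at least four objects that she can be made to acquire. She ranks one of them first, in order to stop the previous such agent. One may be reserved for the next step. Two remain for the last step, which is the only one where efficiency is used.

This is also where the argument stops. If trade is allowed in the free positions, then an agent who follows the price order everywhere else can trade against it there. We do not know how to exclude such trades. Whether RSD is undominated in every balanced market thus remains open, even if one assumes that first-choice probabilities are unchanged.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Throughout, $f$ and $g$ are strategy-proof and $g$ weakly dominates $f$. For a nonempty set $S\subseteq O$, define
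\[
F_i(S;R_{-i})=g_i(R)(S)-f_i(R)(S),
\]
where $R_i$ is any ranking that has $S$ as a top set. If $R_i$ and $R_i'$ both have $S$ as a top set, then strategy-proofness, applied in both directions, shows that they yield the same probability of $S$. This holds for $f$ and for $g$, so $F_i$ is well defined. We have $F_i\geq0$ and $F_i(O;R_{-i})=0$.

Say that agent $i$ is \df{active at $S$} in the profile $R$ if $S$ is a top set of $R_i$ and $F_i(S;R_{-i})>0$. A profile is \df{active} if some agent is active in it at some set. Then $g\neq f$ if and only if there is an active profile. We use the following consequence of the definition repeatedly, and refer to it as \df{rearrangement}: an agent who is active at $S$ remains active at $S$ when she switches to any other ranking that has $S$ as a top set.

When $i$ is active at $S$, we associate with her the \df{arc} $(x,y)$, whose \df{tail} $x$ is her best object outside $S$ and whose \df{head} $y$ is her worst object in $S$.

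\begin{lemma}\label{lem:flow}
In an active profile, the tail of every arc is the head of some arc. Moreover, there is no function $\pi:O\to\mathbb{R}$ with $\pi(y)>\pi(x)$ for every arc $(x,y)$.
\end{lemma}

\begin{proof}
Let $R_i=(y_1,\dots,y_n)$ and $S_k=\{y_1,\dots,y_k\}$. Writing $e_x$ for the unit vector of object $x$, we have
\[
g_i(R)-f_i(R)=\sum_{k=1}^{n-1}F_i(S_k;R_{-i})\,(e_{y_k}-e_{y_{k+1}}).
\]
The left-hand sides sum to zero over $i$. So a combination of the vectors $e_y-e_x$, with one strictly positive coefficient for each arc $(x,y)$, equals zero. The first claim follows by looking at one coordinate, and the second by taking the inner product with $\pi$.
\end{proof}

\begin{lemma}\label{lem:eff}
Let $f$ be ex-post efficient. If every object outside $S$ is a first-choice object at $R$, then no agent is active at $S$ in $R$.
\end{lemma}

\begin{proof}
Let $S$ be a top set of $R_i$. For each $x\notin S$, choose an agent $j(x)$ who ranks $x$ first. The map $j$ is injective, and $j(x)\neq i$ because $i$'s first choice lies in $S$.

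Suppose that an assignment $\mu$ gives $i$ an object $x_0\notin S$. As long as $x_t\notin S$, let $x_{t+1}=\mu(j(x_t))$. The map $x\mapsto\mu(j(x))$ is injective and does not take the value $x_0$. So the objects $x_t$ are distinct, and the sequence ends at some $x_r\in S$. Give $x_t$ to $j(x_t)$ for each $t<r$, and give $x_r$ to $i$. All these agents gain, and so $\mu$ is not efficient. Therefore $f_i(R)(S)=1$, and $F_i(S;R_{-i})=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:objects}}

Suppose that $g\neq f$. The hypothesis has two consequences.
\begin{enumerate}
\item[(a)] No agent is active at a singleton.
\item[(b)] If $i$ is active at $S$ in $R$, and $y\notin S$ is a first-choice object at $R$, then $F_i(S\cup\{y\};R_{-i})>0$.
\end{enumerate}
For (b), let $i$ rank $y$ immediately below $S$. Another agent ranks $y$ first, so $f$ and $g$ give $i$ the same probability of $y$. Hence $F_i(S\cup\{y\};R_{-i})=F_i(S;R_{-i})$.

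Enumerate the objects as $z_1,\dots,z_n$, and let $P_s=\{z_1,\dots,z_s\}$. A ranking is \df{$s$-sorted} if its first object is followed at once by the other members of $P_s$, in increasing order of index. For each $s=0,\dots,n$ we construct a set of agents $L$, a set of rankings $\D_i$ for each agent, and a set $C\subseteq P_s$ with $|C|\leq1$. Call a profile \df{admissible} if it lies in $\prod_i\D_i$ and the member of $C$, if there is one, is a first-choice object. We require that
\begin{enumerate}
\item some admissible profile is active;
\item for $i\in L$, $\D_i$ is the set of all $s$-sorted rankings; and
\item no agent outside $L$ is active in any admissible profile.
\end{enumerate}
For $s=0$, take $L=N$ and $C=\emptyset$.

Suppose that the construction is done for some $s<n$, and let $y=z_{s+1}$. Choose an active admissible profile in which the number of agents of $L$ with an $(s+1)$-sorted ranking is largest. Let $L'$ be the set of these agents, and restrict their sets $\D_i$ to the $(s+1)$-sorted rankings. From now on, admissibility refers to the restricted sets.

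\medskip\noindent\textit{Claim.} If $l\in L\setminus L'$ is active at $S$ in an admissible profile, then $P_s\subseteq S$, $y\notin S$, and nobody ranks $y$ first.

\medskip
Let $t$ be $l$'s first choice. If $P_s\not\subseteq S$, then $S$ consists of $t$ and an initial segment of $P_s\setminus\{t\}$. In this case, and also when $P_s\cup\{y\}\subseteq S$, some $(s+1)$-sorted ranking with first object $t$ has $S$ as a top set. If instead $P_s\subseteq S$, $y\notin S$, and somebody ranks $y$ first, then some such ranking has $S\cup\{y\}$ as a top set, and (b) applies. In each case $l$ can switch to an $(s+1)$-sorted ranking and be active, with no change in anybody's first choice. This contradicts the choice of $L'$ and proves the claim.

If no agent of $L\setminus L'$ is active in any admissible profile, then $L'$, the restricted sets, and $C$ meet the requirements for $s+1$.

Otherwise, take an admissible profile in which some $l\in L\setminus L'$ is active at $S$. By the claim, $C\subseteq P_s\subseteq S$ and $y\notin S$. Let $l$ switch to an $s$-sorted ranking $R_l^*$ that has $S$ as a top set, has $y$ immediately below $S$, and starts with the member of $C$ if there is one. The new profile is admissible, and it has an arc with tail $y$.

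By Lemma~\ref{lem:flow}, some agent $j$ is active at a set $S'$ in which her worst object is $y$. By requirement~3 and the claim, $j\in L'$. By (a), $y$ is not her first choice, and therefore $P_s\subseteq S'$. Let $j$ switch to a ranking that lists $y$, then $z_1,\dots,z_s$, then the rest of $S'$, and then the other objects. This ranking is $(s+1)$-sorted, and $j$ remains active.

Now replace $L$ by $L'$, $\D_l$ by $\{R_l^*\}$, and $C$ by $\{y\}$. The profile just obtained is active and admissible for the new data. Every profile admissible for the new data is also admissible for the old, because $R_l^*$ ranks the old member of $C$, if any, first. Since somebody ranks $y$ first in such a profile, the claim shows that no agent outside $L'$ is active in it. This completes the induction.

For $s=n$, take an active admissible profile. Every active agent has an $n$-sorted ranking and, by (a), is not active at a singleton. So every arc has the form $(z_j,z_h)$ with $h<j$. The prices $\pi(z_j)=-j$ contradict Lemma~\ref{lem:flow}.\qed

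\subsection{Proof of Theorem~\ref{thm:ranks}}

Suppose that $g\neq f$. By hypothesis, \emph{every set at which an agent is active has at least four elements}.

\paragraph{Regular rankings.}
Let $P=(z_1,\dots,z_s)$ be a list of distinct objects. We also write $P$ for the set of its members, and $P_r$ for the list $(z_1,\dots,z_r)$. A ranking is \df{$P$-regular} if the members of $P$ that are not among its first three objects occupy positions $4,5,\dots$, in the order of $P$. A $P$-regular ranking is $P_r$-regular for every $r\leq s$. A ranking that lists at most three objects from outside $P$, and then $P$ in order, is $P$-regular.

\begin{lemma}\label{lem:extend}
Let $S$ be a top set of a $P$-regular ranking, with $|S|\geq4$, and let $y\notin P$. Then either $S$ is a top set of some $(P,y)$-regular ranking, or else $P\subseteq S$, $y\notin S$, and $|S\setminus P|\geq4$.
\end{lemma}

\begin{proof}
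Let $E\subseteq S$ be the first three objects of the given ranking. If $P\not\subseteq S$, then $S$ consists of $E$ and an initial segment of $P\setminus E$. In this case, and also when $P\cup\{y\}\subseteq S$, list $E$, then the other members of $(P,y)$ in order, then whatever remains of $S$, and then the remaining objects. If $P\subseteq S$, $y\notin S$ and $|S\setminus P|\leq3$, list $S\setminus P$, then $P$, then $y$, and then the remaining objects.
\end{proof}

\paragraph{Domains and stages.}
A \df{domain} is a product $\D=\prod_i\D_i$ of sets of rankings that contains an active profile. An agent is \df{active in $\D$} (at a set $S$) if she is active (at $S$) in some profile of $\D$. She can be \df{steered} to the arc $(x,y)$ if there is a set $\D_i'\subseteq\D_i$ such that
\begin{itemize}
\item whenever she is active in a profile of $\D$, she can switch to some ranking in $\D_i'$ and remain active; and
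\item in profiles of $\D$ in which her ranking lies in $\D_i'$, she has no arc other than $(x,y)$.
\end{itemize}
This property is preserved when the sets of the other agents shrink.

A \df{stage} consists of a list $P=(z_1,\dots,z_s)$, two disjoint subsets $K$ and $Q$ of $U=O\setminus P$ with $|Q|\in\{0,2\}$, a domain $\D$, and a classification of the agents into the following kinds.
\begin{enumerate}
\item A \df{regular} agent. Her set $\D_i$ consists of all the $P$-regular rankings.
\item An \df{idle} agent. She is not active in $\D$.
\item A \df{loose} agent, with an index $r\in\{0,\dots,s-1\}$. Her set $\D_i$ consists of all the $P_r$-regular rankings that place $z_{r+1}$ above $z_{r+2},\dots,z_s$. Every set at which she is active in $\D$ has the form $P_r\cup T$, with $T\subseteq U$ and $|T|\geq4$.
\item A \df{fixed} agent, who is one of the following.
\begin{itemize}
\item \df{Closed}: she can be steered to an arc $(z_j,x)$ with $x\in K\cup\{z_1,\dots,z_{j-1}\}$.
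\item \df{Leading}: $Q\neq\emptyset$, and for each $x\in Q$ she can be steered to an arc with head $x$ and tail in $P$.
\item \df{Waiting}: $Q\neq\emptyset$, and for each $x\in Q$ she can be steered to an arc with tail $x$ and head in $P$.
\end{itemize}
\end{enumerate}
We require also that for each object in $K$ there is a fixed agent $i$ who ranks it first throughout $\D_i$. A stage is \df{final} if $U=K\cup Q$ and no loose agent is active in $\D$ at a set that meets $Q$.

Since $g\neq f$, there is a stage with $P$, $K$ and $Q$ empty and all agents regular. We show that every stage that is not final leads to a stage with a longer list (Lemma~\ref{lem:step}), and that no stage is final (Lemma~\ref{lem:final}). Lists have length at most $n$, so this is a contradiction. All our operations shrink the domain, and none changes the set $\D_i$ of an agent who is already fixed or idle.

\begin{lemma}\label{lem:fix}
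Let $l$ be a loose agent with index $r$.
\begin{enumerate}
\item[(a)] Suppose that $l$ is active in $\D$. Then she is active in $\D$ at a set $P_r\cup T$ with the following property: we can shrink $\D_l$ so that $\D$ remains a domain and $l$ can be steered to $(z_{r+1},x)$ for every $x\in T$.
\item[(b)] Suppose that $l$ is active in $\D$ at a set containing $q\in U$. Then she is active in $\D$ at a set $P_r\cup T$ with the following property: we can shrink $\D_l$ so that $\D$ remains a domain, $l$ ranks $q$ first throughout $\D_l$, and $l$ can be steered to $(z_{r+1},x)$ for every $x\in T\setminus\{q\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), choose a smallest set $P_r\cup T$ among those that contain $q$ and at which $l$ is active in $\D$. Keep only the rankings that list $q$, then $P_r$ in order, then $T\setminus\{q\}$ in any order, then $z_{r+1}$, and then the other objects in any order. These rankings belong to $\D_l$, and by rearrangement there is still an active profile.

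Any set at which $l$ is now active contains $P_r$ and $q$, and omits $z_{r+1}$. So it is contained in $P_r\cup T$, and by minimality it equals $P_r\cup T$. To steer her to $(z_{r+1},x)$, take the rankings in which $x$ is last in $T\setminus\{q\}$.

For (a), choose a smallest set among all those at which $l$ is active in $\D$. Keep the rankings that list $P_r$ in order, then $T$ in any order, and then $z_{r+1}$. The argument is the same.
\end{proof}

\begin{lemma}\label{lem:step}
If a stage with list $P$ is not final, then there is a stage with list $(P,y)$ for some $y\in U$.
\end{lemma}

\begin{proof}
We first choose $y$. In \emph{Case I}, some loose agent is active in $\D$ at a set that contains a member of $Q$. We then let $y$ be the other member of $Q$. In \emph{Case II} there is no such agent. Then $U\neq K\cup Q$, and we take any $y\in U\setminus(K\cup Q)$. The new stage, with $z_{s+1}=y$, is built in three steps.

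\medskip\noindent\textit{Step 1: updating $K$ and $Q$.} Repeat the following for as long as one of the two alternatives applies.
\begin{itemize}
\item If a loose agent is active in $\D$ at a set containing some $q\in Q\setminus\{y\}$, apply Lemma~\ref{lem:fix}(b) to her and $q$, and add $q$ to $K$. Any agent who was leading is now closed.
\item If $Q=\emptyset$ and a loose agent is active in $\D$, apply Lemma~\ref{lem:fix}(a) to her.
\end{itemize}
Since $|T|\geq4$, the agent just treated can be steered to arcs with at least three different heads in $U$, all with tail in $P$. Pick two of these heads that differ from $y$. If one of them lies in $K$, classify her as closed and set $Q=\emptyset$. Otherwise let the two objects be the new $Q$, and classify her as leading.

Each repetition removes a loose agent, so the process ends. At its end:
\begin{equation}\label{eq:calm}
\parbox{0.85\textwidth}{$y\notin K\cup Q$; no loose agent is active in $\D$ at a set that meets $Q$; and if $Q=\emptyset$ then no loose agent is active in $\D$.}
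\end{equation}
For the first assertion, note that $y$ is never added to $K$ or to $Q$, and that in Case I at least one repetition takes place, so that the original $Q$ is replaced.

It remains to account for the agents who were waiting. In Case II with $Q\neq\emptyset$, no repetition takes place and they are still waiting. In Case II with $Q=\emptyset$ there are none. In Case I, each can be steered to an arc with tail $y$ and head in $P$. So each is closed with respect to the new list $(P,y)$.

\medskip\noindent\textit{Step 2: the remaining loose agents.} Treat them one at a time, always referring to the current domain. Shrinking the domain preserves \eqref{eq:calm}. If a loose agent $l$, with index $r$, is not active in $\D$, classify her as idle. Otherwise $Q\neq\emptyset$ by \eqref{eq:calm}. Choose a smallest set $P_r\cup T$ at which she is active in $\D$. By \eqref{eq:calm}, $T\cap Q=\emptyset$.

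If $y\notin T$, delete from $\D_l$ the rankings that place $y$ above $z_{r+1}$. There is still an active profile, because she can rearrange to list $P_r$, then $T$, and then $z_{r+1}$. The sets at which she is active omit $z_{r+1}$, and so they now omit $y$. She is therefore loose with respect to the new list.

If $y\in T$, keep only the rankings that list
\[
P_r\text{ in order},\quad T\setminus\{y\},\quad y,\quad\text{one member of }Q,\quad z_{r+1},
\]
followed by the other objects. These rankings belong to $\D_l$, and by rearrangement there is still an active profile. Any set at which she is now active omits $Q$, so it is contained in $P_r\cup T$, and by minimality it equals $P_r\cup T$. For each $x\in Q$, she can therefore be steered to $(x,y)$ by taking the rankings in which $x$ follows $y$. Classify her as waiting with respect to the new list.

\medskip\noindent\textit{Step 3: the regular agents.} Choose an active profile of $\D$ in which the number of regular agents with a $(P,y)$-regular ranking is largest. Restrict these agents to the $(P,y)$-regular rankings. They are the regular agents of the new stage.

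Let $l$ be any other agent who was regular, and suppose that she is active at $S$ in a profile of the restricted domain. If $S$ were a top set of a $(P,y)$-regular ranking, she could switch to that ranking and remain active, contradicting maximality. By Lemma~\ref{lem:extend}, $S=P\cup T$ with $T\subseteq U\setminus\{y\}$ and $|T|\geq4$. So she is loose with index $s$.

All agents are now classified with respect to $(P,y)$. Each object added to $K$ is ranked first by the agent who was fixed when it was added. We have thus obtained a stage.
\end{proof}

\begin{lemma}\label{lem:final}
No stage is final.
\end{lemma}

\begin{proof}
Suppose that there is a final stage. Treat its loose agents one at a time. One who is not active in the current domain becomes idle. To one who is active we apply Lemma~\ref{lem:fix}(a). Her set $T$ is contained in $U\setminus Q=K$, so she becomes closed. We may thus assume that there are no loose agents.

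Next we control the sets $S\supseteq P$ at which regular agents are active. If $Q=\emptyset$ there are none, by Lemma~\ref{lem:eff}, because every object outside such a set lies in $K$ and is a first-choice object. If $Q=\{p,q\}$, we name its members $w$ and $w'$ so that
\begin{equation}\label{eq:omit}
\text{every set $S\supseteq P$ at which a regular agent is active in $\D$ omits $w$.}
\end{equation}
There are two possibilities.
\begin{itemize}
\item No regular agent is active in $\D$ at a set containing $p$. Take $w=p$ and $w'=q$.
\item Some regular agent $j$ is active in $\D$ at a set $S$ containing $p$. She can switch to a $P$-regular ranking that starts with $p$ and has $S$ as a top set. Indeed, if $P\subseteq S$ she lists $p$, then $P$, and then the rest of $S$. If $P\not\subseteq S$, then $p$ is among her first three objects, which she can permute. Restrict $\D_j$ to the $P$-regular rankings that start with $p$, and continue to call her regular. Every object in $K\cup\{p\}$ is now a first-choice object throughout $\D$. Lemma~\ref{lem:eff} gives \eqref{eq:omit} with $w=q$ and $w'=p$.
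\end{itemize}

For each fixed agent select an arc to which she can be steered, together with the corresponding set $\D_i'$. For a closed agent take an arc as in the definition. For a leading agent take one with head $w'$, and for a waiting agent one with tail $w$. Among the active profiles of $\D$, choose one that maximizes
\[
\#\{i\text{ fixed}:R_i\in\D_i'\}\;-\sum_{i\text{ regular}}(\text{position of $w$ in }R_i),
\]
where the sum is omitted if $Q=\emptyset$. We identify the arcs of this profile.

An active fixed agent has $R_i\in\D_i'$, as otherwise she could switch into $\D_i'$ and remain active. So her only arc is the selected one.

Suppose that a regular agent is active at $S$, with $P\not\subseteq S$. Since $|S|\geq4$, her arc is $(z_j,z_h)$ for some $h<j$.

Suppose that a regular agent is active at $S\supseteq P$. Then $Q\neq\emptyset$, and $w\notin S$ by \eqref{eq:omit}. Moving $w$ up to the position just below $S$ keeps her ranking in $\D_i$ and keeps her active. By maximality $w$ is already in that position, and so her arc has tail $w$.

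Finally, define prices by $\pi(z_j)=n+1-j$ and by $\pi(x)=n+1$ for $x\in K$. If $Q\neq\emptyset$, let $\pi(w')=n+1$ and $\pi(w)=0$. Each of the arcs just described has a head that is strictly more expensive than its tail. This contradicts Lemma~\ref{lem:flow}.
\end{proof}

Lemmas~\ref{lem:step} and~\ref{lem:final} complete the proof of Theorem~\ref{thm:ranks}.\qed

\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1998)]{as}
Abdulkadiro\u{g}lu, A. and T. S\"onmez (1998): ``Random serial dictatorship and the core from random endowments in house allocation problems,'' \textit{Econometrica}, 66, 689--701.

\bibitem[Basteck and Ehlers(2025)]{be}
Basteck, C. and L. Ehlers (2025): ``On (constrained) efficiency of strategy-proof random assignment,'' \textit{Econometrica}, 93, 569--595.

\bibitem[Ben Zaquen and Holzman(2026)]{bzh}
Ben Zaquen, M. and R. Holzman (2026): ``The domain of RSD characterization by efficiency, symmetry, and strategy-proofness,'' arXiv:2602.01224.

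\bibitem[Bogomolnaia and Moulin(2001)]{bm}
Bogomolnaia, A. and H. Moulin (2001): ``A new solution to the random assignment problem,'' \textit{Journal of Economic Theory}, 100, 295--328.

\bibitem[Cs\'aji and Pej\'o(2026)]{cp}
Cs\'aji, G. and B. Pej\'o (2026): ``Improving random serial dictatorship through correlated lotteries,'' arXiv:2612.20677.

\bibitem[Erdil(2014)]{erdil}
Erdil, A. (2014): ``Strategy-proof stochastic assignment,'' \textit{Journal of Economic Theory}, 151, 146--162.

\bibitem[Gibbard(1977)]{gibbard}
Gibbard, A. (1977): ``Manipulation of schemes that mix voting with chance,'' \textit{Econometrica}, 45, 665--681.

\bibitem[McLennan(2002)]{mclennan}
McLennan, A. (2002): ``Ordinal efficiency and the polyhedral separating hyperplane theorem,'' \textit{Journal of Economic Theory}, 105, 435--449.

\bibitem[Zhou(1990)]{zhou}
Zhou, L. (1990): ``On a conjecture by Gale about one-sided matching problems,'' \textit{Journal of Economic Theory}, 52, 123--135.

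\end{thebibliography}

\end{document}
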